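\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\dive{\operatorname{div}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\cS{\mathcal{S}}

\begin{document}
\title[Closure properties by linearisation]{Closure properties of heat inequalities by linearisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Bennett and Bez on operations that preserve heat supersolutions obeying the matrix Li--Yau estimate. These two inequalities are together equivalent to a family of inequalities that are linear in the logarithm of the function and the inverse diffusion matrix jointly. Closure under Brascamp--Lieb products is then a matter of addition, and the theorem on concave images follows by drawing two tangent planes. Both parts of the theorem on convolutions are deduced from the positivity of one covariance matrix.
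\end{abstract}
\maketitle

\section{Introduction}

Many sharp inequalities can be proved by finding a quantity that increases under heat flow. Bennett and Bez \cite{BB} produce such quantities systematically. The integral of a well-behaved supersolution is nondecreasing in time, so every operation that preserves supersolutions is a source of monotone quantities. Their main results, in \cite[Section 3]{BB}, concern positive functions on $\R_+\times\R^n$ satisfying the system
\begin{align}
\partial_tu&\geq\dive(A^{-1}\nabla u),\label{super}\\
D^2\log u&\geq-\frac{A}{2t},\label{LY}
\end{align}
where $A$ is positive definite. They show that it is preserved, with suitable changes of $A$, by anisotropic geometric means, by a class of generalised concave maps, and by convolution of powers.

Our aim is to prove all of these results more simply. The idea is already visible for the geometric mean. A positive function $u$ satisfies $\partial_tu\geq\Delta u$ exactly when $\phi=\log u$ satisfies $\partial_t\phi\geq\Delta\phi+|\nabla\phi|^2$, or equivalently
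\[
\partial_t\phi\geq\Delta\phi+2\langle b,\nabla\phi\rangle-|b|^2\qquad\text{for all }b\in\R^n.
\]
Each of these inequalities survives averaging in $\phi$, so $\sqrt{u_1u_2}$ is a supersolution whenever $u_1$ and $u_2$ are. This device comes from stochastic control, and its integrated form underlies Lehec's proof of the Brascamp--Lieb inequality \cite{Lehec}. We observe that if the coefficient of $D^2\phi$ is also allowed to vary, the same family of inequalities captures \eqref{LY} as well.

Section \ref{s:linear} sets this up. The theorems of Bennett and Bez are stated in Section \ref{s:statements} and proved in Section \ref{s:proofs}, using only calculus and elementary convexity. Section \ref{s:further} contains some complements, and Section \ref{s:context} compares the arguments with earlier ones.

\section{A linear approach}\label{s:linear}

Throughout, $\R_+=(0,\infty)$, and input functions are positive, $C^1$ in $t$ and $C^2$ in $x$. The operators $\nabla$, $D^2$, $*$ and composition with linear maps act on $x$. We call $u$ an \emph{$A$-supersolution} if it satisfies \eqref{super}, and write $u\in\cS(A)$ if it satisfies both \eqref{super} and \eqref{LY}.

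For $b\in\R^n$ and symmetric $n\times n$ matrices $A$ and $C$, put
\[
T_{b,C}(\phi,A):=\partial_t\phi-2\langle b,\nabla\phi\rangle+\langle Ab,b\rangle-\tr\Big(C\Big(D^2\phi+\frac{A}{2t}\Big)\Big).
\]
This is linear in the pair $(\phi,A)$. For any linear map $L$ between euclidean spaces, the chain rule and the cyclicity of the trace give
\begin{equation}\label{chain}
T_{b,C}(\phi\circ L,L^*AL)=T_{Lb,\,LCL^*}(\phi,A)\circ L.
\end{equation}

\begin{lemma}\label{key}
Let $A$ be positive definite and $\phi=\log(t^{n/2}u)$. Then $u\in\cS(A)$ if and only if
\[
T_{b,C}(\phi,A)\geq0\qquad\text{for all $b\in\R^n$ and all symmetric $C\leq A^{-1}$.}
\]
\end{lemma}

Note that $C$ may have negative eigenvalues.

\begin{proof}
Fix $(t,x)$ and let $N=D^2\phi+\frac{A}{2t}$, so that \eqref{LY} reads $N\geq0$. Since $u=t^{-n/2}e^\phi$,
\[
R:=\frac{\partial_tu-\dive(A^{-1}\nabla u)}{u}=\partial_t\phi-|A^{-1/2}\nabla\phi|^2-\tr(A^{-1}N),
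\]
and therefore
\[
T_{b,C}(\phi,A)=R+|A^{1/2}b-A^{-1/2}\nabla\phi|^2+\tr\big((A^{-1}-C)N\big).
\]
The infimum of this over $b$ and $C\leq A^{-1}$ is $R$ if $N\geq0$, and is $-\infty$ otherwise.
\end{proof}

\section{Algebraic properties of the system}\label{s:statements}

\subsection{Anisotropic geometric means}
The following is \cite[Theorem 3.7]{BB}, without the assumption that the $L_j$ are surjective.

\begin{theorem}\label{t:BL}
For $j=1,\ldots,m$, let $L_j:\R^n\to\R^{n_j}$ be linear, let $p_j\geq0$, and let $A_j$ be positive definite on $\R^{n_j}$. Assume that $M:=\sum_jp_jL_j^*A_jL_j$ is invertible and that $L_jM^{-1}L_j^*\leq A_j^{-1}$ for every $j$. If $u_j\in\cS(A_j)$ for every $j$, then
\[
\widetilde u:=t^{\frac12(\sum_jp_jn_j-n)}\prod_{j=1}^m(u_j\circ L_j)^{p_j}\in\cS(M).
\]
\end{theorem}

Tensor products and invertible linear changes of variable are special cases. Another, with $m=1$ and $L_1=I$, is
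\begin{equation}\label{power}
u\in\cS(A),\quad p\geq1\qquad\Longrightarrow\qquad t^{(p-1)n/2}u^p\in\cS(pA).
\end{equation}

\subsection{Concave images}
Let $B:\R_+^m\to\R_+$ be twice differentiable and nondecreasing in each variable, and define
\[
\Theta(s):=\log B(e^{s_1},\ldots,e^{s_m}),\qquad s\in\R^m.
\]
The next statement contains \cite[Theorems 3.1 and 3.3]{BB}. The case of linear $B$ covers positive linear combinations.

\begin{theorem}\label{t:concave}
Assume that, for some $\lambda\geq0$,
\begin{equation}\label{hessB}
D^2B(z)\leq\lambda\diag\Big(\frac{\partial_1B(z)}{z_1},\ldots,\frac{\partial_mB(z)}{z_m}\Big)\qquad(z\in\R_+^m),
\end{equation}
and let $\widetilde u:=t^{\lambda n/2}B(u_1,\ldots,u_m)$.
\begin{enumerate}
\item If every $u_j$ lies in $\cS(A)$, then $\widetilde u$ is a $(1+\lambda)A$-supersolution. When $\lambda=0$, it suffices that every $u_j$ is an $A$-supersolution.
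\item If $\Theta$ is convex and every $u_j$ satisfies \eqref{LY}, then $D^2\log\widetilde u\geq-(1+\lambda)\frac{A}{2t}$.
\end{enumerate}
\end{theorem}

For homogeneous $B$ the convexity of $\Theta$ is also necessary. The case $m=2$ of the following is \cite[Theorem 3.2]{BB}.\footnote{The last hypothesis is worded there as strict concavity of $h$. We read this as $h''<0$, which is what the proof in \cite{BB} uses; see Section \ref{s:hyp}.}

\begin{theorem}\label{t:converse}
Let $B$ be homogeneous of degree $1$. The map $(u_1,\ldots,u_m)\mapsto B(u_1,\ldots,u_m)$ preserves \eqref{LY} exactly when $\Theta$ is convex. If $m=2$ and $h:=\Theta(0,\cdot)$ has $h''<0$, then $B(u_1,u_2)$ violates \eqref{LY} at every point for some positive solutions $u_1,u_2$ of $\partial_tu=\dive(A^{-1}\nabla u)$.
\end{theorem}

\subsection{Convolution-based operations}
Let $1\leq p_1,p_2,p<\infty$ and $\sigma_1,\sigma_2,\sigma\geq0$ satisfy
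\[
\frac1{p_1}+\frac1{p_2}=1+\frac1p,\qquad\sigma p=\sigma_1p_1+\sigma_2p_2,
\]
and write $1/p'=1-1/p$. Put $f_j:=u_j^{1/p_j}$ and $\widetilde u:=(f_1*f_2)^p$. We adopt the regularity hypotheses of \cite{BB09}, to which \cite{BB} refers: $f_j$, $\partial_tf_j$, $\nabla f_j$, $|\nabla f_j|^2/f_j$ and $\Delta f_j$ decrease rapidly in $x$, locally uniformly in $t$. The following is \cite[Theorem 3.8]{BB}.\footnote{In that statement $\sigma_1$ and $\sigma_2$ are interchanged in \eqref{balance}. This is a misprint: \eqref{balance} is the relation given in \cite[Section 2.6]{BB} and in \cite{BB09}, and we show in Section \ref{s:hyp} that it is necessary for (1). Part (2) needs no such relation.}

\begin{theorem}\label{t:conv}
With this notation, the following hold.
\begin{enumerate}
\item If $\partial_tu_j\geq\sigma_j\Delta u_j$ for $j=1,2$, and
\begin{equation}\label{balance}
\frac{\sigma_1p_1}{p_2'}=\frac{\sigma_2p_2}{p_1'},
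\end{equation}
then $\partial_t\widetilde u\geq\sigma\Delta\widetilde u$.
\item If $\sigma_jD^2\log u_j\geq-\frac I{2t}$ for $j=1,2$, then $\sigma D^2\log\widetilde u\geq-\frac I{2t}$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{t:BL}--\ref{t:conv}}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:BL}}
Let $\phi_j=\log(t^{n_j/2}u_j)$ and $\widetilde\phi=\log(t^{n/2}\widetilde u)$. The definitions of $\widetilde u$ and $M$ say that
\[
(\widetilde\phi,M)=\sum_jp_j\,(\phi_j\circ L_j,\,L_j^*A_jL_j).
\]
If $C\leq M^{-1}$, then $L_jCL_j^*\leq A_j^{-1}$. So for every $b$, by linearity, \eqref{chain} and Lemma \ref{key},
\[
T_{b,C}(\widetilde\phi,M)=\sum_jp_j\,T_{L_jb,\,L_jCL_j^*}(\phi_j,A_j)\circ L_j\geq0.
\]
By Lemma \ref{key} again, $\widetilde u\in\cS(M)$.\qed

\subsection{Proof of Theorem \ref{t:concave}}\label{s:concaveproof}
Put $p=1+\lambda$ and define $G$ on $\R_+^m$ by $B(z)=G(z_1^p,\ldots,z_m^p)$. With $J=\diag(pz_j^{p-1})$, the chain rule gives
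\[
D^2B=J(D^2G)J+\lambda\diag(\partial_jB/z_j).
\]
Thus \eqref{hessB} says precisely that $G$ is concave.

Fix $(t_0,x_0)$ and let $a_j=u_j(t_0,x_0)$. Since $G$ lies below its tangent planes,
\begin{equation}\label{above}
B(z)\leq c_0+\sum_{j=1}^mc_jz_j^p,\qquad\text{with equality at }z=a.
\end{equation}
The right-hand side is positive on all of $\R_+^m$, so $c_0,c_1,\ldots,c_m\geq0$.

(1) The function
\[
w:=c_0t^{\lambda n/2}+\sum_{j=1}^mc_jt^{\lambda n/2}u_j^p
\]
is a $pA$-supersolution. Indeed, the first term is a nondecreasing function of $t$ alone, and the others are covered by \eqref{power}, or directly by the hypothesis if $\lambda=0$. By \eqref{above}, $w-\widetilde u$ has a minimum at $(t_0,x_0)$. At that point $\partial_t\widetilde u=\partial_tw$ and $D^2\widetilde u\leq D^2w$, whence
\[
\partial_t\widetilde u\geq\tr\big((pA)^{-1}D^2w\big)\geq\tr\big((pA)^{-1}D^2\widetilde u\big).
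\]

(2) Since $\Theta$ lies above its tangent planes, there are $q_j\in\R$ with
\begin{equation}\label{below}
B(z)\geq B(a)\prod_j(z_j/a_j)^{q_j}.
\end{equation}
The bounds \eqref{above} and \eqref{below} touch at $a$, so their gradients agree there. This gives $q_j=pc_ja_j^p/B(a)\geq0$, and so $\sum_jq_j=p(1-c_0/B(a))\leq p$. By \eqref{below}, the function $\log\widetilde u-\sum_jq_j\log u_j$, restricted to $t=t_0$, has a minimum at $x_0$. At that point
\begin{equation}\label{hesslow}
D^2\log\widetilde u\geq\sum_jq_jD^2\log u_j\geq-\Big(\sum_jq_j\Big)\frac A{2t_0},
\end{equation}
and the right-hand side is at least $-pA/(2t_0)$.\qed

\subsection{Proof of Theorem \ref{t:converse}}
Let $\widetilde u=B(u_1,\ldots,u_m)$. If $\Theta$ is convex, then \eqref{below} holds with $q_j=a_j\partial_jB(a)/B(a)\geq0$. These sum to $1$ by Euler's identity, so \eqref{hesslow} shows that \eqref{LY} is preserved.

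For the rest, let $H(t,x)=t^{-n/2}e^{-\langle Ax,x\rangle/4t}$, so that \eqref{LY} reads $D^2\log(u/H)\geq0$. Given $r\in\R^m$ and $k\in\R_+^m$, take the solutions $u_j=k_jH(t,x-2r_jA^{-1}e_1)$. Then $\ell_j:=\log(u_j/H)$ is affine in $x$, with gradient $r_je_1/t$, so $u_j$ satisfies \eqref{LY}. By homogeneity $\log(\widetilde u/H)=\Theta(\ell)$, and hence
\[
\partial_{x_1}^2\log(\widetilde u/H)=t^{-2}\langle D^2\Theta(\ell)r,r\rangle.
\]
By varying $k$ we can give $\ell$ any value at a prescribed point. Preservation of \eqref{LY} therefore forces $D^2\Theta\geq0$. If $m=2$, then $\Theta(s)=s_1+h(s_2-s_1)$. For $r=(0,1)$ the right-hand side becomes $t^{-2}h''(\ell_2-\ell_1)$, which is negative everywhere if $h''<0$.\qed

\subsection{Proof of Theorem \ref{t:conv}}
Write $F=f_1*f_2$, $s_j=\sigma_jp_j$ and $s=\sigma p=s_1+s_2$. Choose $\theta_1,\theta_2\geq0$ with sum $1$ and $s_j=\theta_js$. Fix $(t,x)$ and suppress $t$. Then
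\[
F(x+\xi)=\int_{\R^n}g(\xi,y)\,\mathrm dy,\qquad g(\xi,y):=f_1(x-y+\theta_1\xi)f_2(y+\theta_2\xi).
\]
Let $\E$ denote averaging in $y$ against the probability density $g(0,y)/F(x)$. Differentiating twice at $\xi=0$ gives $D^2\log F=\E[D_\xi^2\log g]+\Cov(\nabla_\xi\log g)$. A covariance matrix is positive semidefinite, so
\begin{equation}\label{cov}
D^2\log F(x)\geq\E\big[\theta_1^2D^2\log f_1(x-y)+\theta_2^2D^2\log f_2(y)\big].
\end{equation}

(1) Since $\Delta(F^p)/F^p=p^2\Delta F/F-p(p-1)\Delta\log F$, the desired conclusion is
\[
(\partial_t-s\Delta)F\geq-\frac s{p'}F\Delta\log F.
\]
The hypotheses are the same inequality for $(f_j,s_j,p_j)$. As $1/p_1'+1/p_2'=1/p'$, relation \eqref{balance} gives $s/p_j'=s_j/p'$, and thus $s_j/p_j'=\theta_j^2s/p'$. Using the hypotheses and then the trace of \eqref{cov}, we get
\begin{equation}\label{convchain}
\begin{aligned}
(\partial_t-s\Delta)F&=\big((\partial_t-s_1\Delta)f_1\big)*f_2+f_1*(\partial_t-s_2\Delta)f_2\\
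&\geq-\frac s{p'}F\,\E\big[\theta_1^2\Delta\log f_1(x-y)+\theta_2^2\Delta\log f_2(y)\big]\\
&\geq-\frac s{p'}F\Delta\log F.
\end{aligned}
\end{equation}

(2) The hypotheses are $s_jD^2\log f_j\geq-\frac I{2t}$. Multiplying \eqref{cov} by $s$ and using $s\theta_j^2=\theta_js_j$ gives $sD^2\log F\geq-\frac I{2t}$, as required.

Finally we justify differentiating under the integral. We have $F\in C^2$, because $\partial_i\partial_kF=\partial_if_1*\partial_kf_2$. Part (1) uses only the trace of \eqref{cov}. This involves $g$, $\nabla_\xi g$, $|\nabla_\xi g|^2/g$ and $\Delta_\xi g$, which decrease rapidly in $y$, locally uniformly in $\xi$. Part (2) also needs $D^2f_j$ to decrease rapidly when $s_j>0$. It does, because the matrix
\[
f_j\Big(D^2\log f_j+\frac I{2s_jt}\Big)=D^2f_j-\frac{\nabla f_j\otimes\nabla f_j}{f_j}+\frac{f_jI}{2s_jt}
\]
is then positive semidefinite with rapidly decreasing trace.\qed

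\section{Further results}\label{s:further}

Nothing in this section is needed for the proofs above.

\subsection{Two variants}
The proof of Lemma \ref{key} shows that the inequalities with $C=A^{-1}$ alone characterise $A$-supersolutions. If $L_jM^{-1}L_j^*=A_j^{-1}$ for all $j$, we may therefore take only $C=M^{-1}$ in the proof of Theorem \ref{t:BL}. This gives closure of supersolutions without \eqref{LY}, as in \cite[Section 2.5]{BB}.

If $0<p_1,p_2\leq1$ and the $u_j$ are subsolutions, then $1/p'\leq0$ and both inequalities in \eqref{convchain} reverse. This is the closure property behind the reverse Young inequality in \cite{BB09}.

\subsection{The Ornstein--Uhlenbeck equation}
Let $\mathcal L_\sigma=\sigma\Delta-\langle x,\nabla\rangle$ and $p=1+\lambda$. Suppose that the $U_j$ are positive and log-convex, with $\partial_tU_j\geq\mathcal L_\sigma U_j$. Then
\[
(\partial_t-\mathcal L_{\sigma/p})U_j^p=pU_j^{p-1}(\partial_t-\mathcal L_\sigma)U_j+\sigma(p-1)U_j^p\Delta\log U_j\geq0.
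\]
Use this in place of \eqref{power} in Section \ref{s:concaveproof}, with $w=c_0+\sum_jc_jU_j^p$. For $B$ satisfying \eqref{hessB}, we find that $B(U_1,\ldots,U_m)$ is a supersolution for $\mathcal L_{\sigma/p}$. By the first inequality in \eqref{hesslow}, it is log-convex if $\Theta$ is convex. This is \cite[Theorem 5.3]{BB}.

\subsection{On two of the hypotheses}\label{s:hyp}
Relation \eqref{balance} is necessary in Theorem \ref{t:conv}(1). It is automatic if $s=0$, so let $s>0$. Take $f_j=\tau_j^{-n/(2p_j)}e^{-|x|^2/4\tau_j}$, where $\tau_j=s_jt+k_j$ and $k_j>0$. Then $\partial_tu_j=\sigma_j\Delta u_j$. Convolving the gaussians shows that $\widetilde u$ is a solution of $\partial_tu=\sigma\Delta u$ multiplied by $\Phi(\rho)^{np/2}$, where
\[
\Phi(\rho)=\rho^{1/p_1'}(1-\rho)^{1/p_2'},\qquad\rho=\frac{\tau_1}{\tau_1+\tau_2}.
\]
Now $\rho$ starts at an arbitrary point of $(0,1)$ and tends to $\theta_1$ as $t\to\infty$. If $\widetilde u$ is always a supersolution, then $\theta_1$ maximises $\Phi$ on $[0,1]$, and this is \eqref{balance}.

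In Theorem \ref{t:converse}, one cannot allow every strictly concave $h$ whose second derivative has zeros. Let $n=1$ and suppose that $h''$ vanishes on $\mathbb Z$. Positive solutions satisfy \eqref{LY} by \cite{LY}, so at a fixed time $\psi_j=\log(u_j/H)$ is convex. The function $\psi=\log(\widetilde u/H)=\psi_1+h(\psi_2-\psi_1)$ has
\[
\psi''=(1-h')\psi_1''+h'\psi_2''+h''\cdot(\psi_2'-\psi_1')^2,\qquad0\leq h'\leq1.
\]
If $\psi''<0$ everywhere, then $\psi_2-\psi_1$ omits $\mathbb Z$ and so is bounded. The strictly concave function $\psi$ then lies above an affine function on $\R$, which is impossible.

\section{Contextual remarks}\label{s:context}

\subsection{Earlier arguments}
Theorem \ref{t:BL} originates in the heat-flow proofs of the Brascamp--Lieb inequality by Carlen--Lieb--Loss \cite{CLL} and Bennett--Carbery--Christ--Tao \cite{BCCT}. The proof in \cite{BB} rests on an identity with four sums, extracted from the proof of \cite[Proposition 8.9]{BCCT}. It involves lifting the gradients $\nabla\log u_j$ to $\R^n$ and comparing them with a matrix-weighted mean. Related heat-flow arguments appear in \cite{BN}, \cite{Zhang} and \cite{Ammari}. The differential proofs known to us all establish a quadratic inequality among the gradients of the $m$ inputs, and treat the second-order terms separately. Here one square is completed, for a single function, and both conclusions come from the same sum.

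The closest precursor of our argument is Lehec's \cite{Lehec}, which follows ideas of Borell \cite{Borell} and of Cordero-Erausquin and Maurey. He pushes the drift in the Bou\'e--Dupuis formula \cite{BD} forward by $L_j$, and our substitution $b\mapsto L_jb$ is the infinitesimal form of that step. His argument gives the integral inequality when $L_jM^{-1}L_j^*=A_j^{-1}$, a case in which \eqref{LY} plays no part. What we add is the parameter $C$, which handles the Li--Yau estimate and the condition $L_jM^{-1}L_j^*\leq A_j^{-1}$ together. The logarithmic transformation, and the encoding of a constraint by an unbounded control, are standard in control theory; see \cite{FS}.

In \cite{BB}, Theorem \ref{t:concave} is proved by expanding the heat operator on $B(u)$, estimating two quadratic forms, and integrating along rays to obtain $\langle z,\nabla B\rangle\leq(1+\lambda)B$. Once \eqref{hessB} is recognised as concavity in the variables $z_j^p$, the expansion is unnecessary, and the last inequality is just $c_0\geq0$. Comparison with a touching function is a classical technique, familiar from potential theory and from viscosity solutions \cite{CIL}. Bennett and Bez themselves note that the example $B(z)=\|z\|_{\ell^q}^p$ can be built from powers and sums.

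Inequality \eqref{cov} is not new. It is a form of the Cauchy--Schwarz step of Blachman \cite{Blachman}, which also drives the proofs in \cite{BB09}, \cite{BB} and \cite{Toscani}. Such bounds on logarithmic hessians are used in \cite{BallNguyen} and \cite{Bizeul}, and Theorem \ref{t:conv}(2) is by now well known; see \cite[Lemma 3.14]{MNT}. Our saving for this theorem is the more modest one of writing the heat inequality in terms of $\partial_t-\sigma p\Delta$, which splits over a convolution. Part (1) then follows from the same inequality as part (2), which accounts for the resemblance between the two computations in \cite{BB}.

\subsection{Basic limitations}
Lemma \ref{key} uses the matrix form of the Li--Yau estimate. Its trace $\tr(A^{-1}N)\geq0$ corresponds to the smaller family $C=\kappa A^{-1}$ with $\kappa\leq1$, and the maps $C\mapsto L_jCL_j^*$ do not in general respect such families. Also, since we work with supersolutions, the functionals that lie outside the framework of \cite{BB}, such as the entropy and the Dirichlet energy, remain outside ours.

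\end{document}
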